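\documentclass[10pt, reqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}
\titleformat{\subsection}[block]{\scshape\filcenter}{\thesubsection.}{3pt}{}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\large\textbf{THE SHARP EXPONENT IN THE PLANARITY ESTIMATE FOR PINCHED MEAN CURVATURE FLOW}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider closed mean curvature flows in $\R^N$ which initially satisfy $|A|^2<(\frac{3}{2n}-\frac1{4n^2})|H|^2$, a weaker condition than that of Andrews and Baker in every dimension $n\geq2$. We show that the part of $A$ orthogonal to $H$ is at most $C_\eps|H|^\eps$ for every $\eps>0$, and that it can be unbounded.
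\end{abstract}

\section{Introduction}

This note concerns the first singular time of a closed mean curvature flow of arbitrary codimension. Andrews and Baker \cite{AB10} showed that the pinching condition $|A|^2<c|H|^2$ persists along the flow when $c\leq\frac4{3n}$, and that the flow ends in a round point if also $c\leq\frac1{n-1}$. For $c>\frac1{n-1}$ necks can form. Naff \cite{Naf22} discovered that the singularities are nevertheless those of hypersurfaces. He measured the failure of planarity by
\[
\hat A:=A-\frac{\langle A,H\rangle}{|H|^2}H,
\]
and proved the \textit{planarity estimate}
\begin{equation}\label{planarity}
|\hat A|^2\leq C|H|^{2-\sigma}
\end{equation}
for some $\sigma>0$, provided $n\geq5$ and $c\leq\min\{\frac4{3n},\frac{3(n+1)}{2n(n+2)}\}$. This estimate underlies the surgery theory in higher codimension \cite{LN20}.

Lee, Naff and Zhu \cite{LNZ25} found a scale-invariant form of \eqref{planarity}, which was localized by Cheng \cite{Che26} and Ruatta \cite{Rua26}. Lynch \cite{Lyn26} reached $c=\frac4{3n}$ in dimensions five and six. For $n\geq5$ and $c\leq\frac4{3n}$, his proof gives $\sigma\leq\frac1{15}$, and Ruatta extended this to $\sigma\leq\frac13$. Conditions of other types have also been studied. Baker and Nguyen \cite{BN17} added the normal curvature to the pinching function for surfaces in $\R^4$, and Nguyen and Vogiatzi \cite{NV26} added a convexity term. For $n\geq10$, Chow \cite{Cho26} obtained asymptotic planarity in two tensorial cones. These contain some tensors with $|A|^2>\frac4{3n}|H|^2$, but no scalar cone with $c>\frac1{n-2}$.

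We enlarge the range of $c$ in every dimension and determine the range of $\sigma$. Put
\[
c_n:=\frac3{2n}-\frac1{4n^2},
\]
so that $c_n>\frac4{3n}$ for all $n\geq2$.

\begin{theorem}\label{main}
Let $n\geq2$ and $N>n+1$. Let $F:M^n\times[0,T)\to\R^N$ be a maximal mean curvature flow of closed immersed submanifolds with $|A|^2<c_n|H|^2$ on $M_0$. Then $|A|^2<\frac2n|H|^2$ for all time, and for every $\sigma\in(0,2)$ there is $C=C(M_0,\sigma)$ such that
\[
|\hat A|^2\leq C\Big(\max_{M_0}|\hat A|^2\Big)|H|^{2-\sigma}\qquad\text{on }M\times[0,T).
\]
The constant $C$ is uniform over any $C^\infty$-compact family of such initial data.
\end{theorem}

In particular, the blow-ups of these flows have codimension one. It is natural to ask whether $\hat A$ is simply bounded, as it is on the products $S^{n-1}\times S^1$. The answer is no, even under the strongest scalar pinching that allows a neck.

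\begin{theorem}\label{sharp}
Let $n\geq4$ and $c>\frac1{n-1}$. There is an embedded $n$-sphere in $\R^{2n+1}$ with $|A|^2<c|H|^2$ along whose mean curvature flow $|\hat A|$ is unbounded.
\end{theorem}

Since $|H|$ is bounded below along pinched flows, it follows that for $n\geq4$ the estimate \eqref{planarity} holds for all the flows in Theorem \ref{main} exactly when $\sigma<2$. In dimensions two and three, our argument improves the constants $\frac23$ and $\frac49$ in the convergence theorem of \cite{AB10}, in all codimensions.

\begin{corollary}\label{spheres}
A closed connected immersed submanifold of $\R^N$ contracts to a round point if $n=2$ and $|A|^2<\frac{11}{16}|H|^2$, or if $n=3$ and $|A|^2<\frac{17}{36}|H|^2$.
\end{corollary}

We do not determine the optimal pinching constant. It is at most $\frac2n$, because $S^k(\sqrt k)\times S^{n-k}(\sqrt{n-k})$ shrinks homothetically and has $|A|^2=\frac2n|H|^2$. An argument that bounds the reaction and gradient terms separately cannot go beyond $\frac3{2n}$; see Remark \ref{barrier}.

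Section 2 fixes notation. In Section 3, we find a preserved cone containing the condition $|A|^2<c_n|H|^2$. It extends the idea of \cite{BN17}, with the normal curvature replaced by a product of two singular values. In Section 4, we prove \eqref{planarity} for some $\sigma>0$ by applying the maximum principle to a tensor on the normal bundle. In Section 5, we improve the exponent by linearizing at the scales where the flow is nearly cylindrical. We count the other scales as in \cite{CHN13}; the spectrum of the cylinder was used earlier to bound codimension in \cite{CM20}. Section 6 contains the example.

\section{Notation and Preliminaries}

We write $\nabla$ for all induced connections, including the metric time connection $\nabla_t$ of \cite{AB10}, and set $\Box:=\nabla_t-\Delta$. For a normal vector $e$, we regard $A^e:=\langle A,e\rangle$ as a symmetric matrix. Let $\mathring A$ be the traceless part of $A$, and put
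\[
w:=\frac{H}{\sqrt n},\qquad S:=|\mathring A|^2,\qquad \langle Ge,e'\rangle:=\langle\mathring A^e,\mathring A^{e'}\rangle,\qquad K:=G+w\otimes w.
\]
Thus $|A|^2=|w|^2+S$, and $G$ and $K$ are endomorphisms of the normal bundle. In an orthonormal normal frame, the evolution equation of $A$ from \cite{AB10} and its trace read
\begin{equation}\label{evol}
\langle\Box A,e\rangle=A^{Ke}+\sum_\alpha[A^\alpha,[A^\alpha,A^e]],\qquad \Box w=Kw.
\end{equation}
The first equation also holds with $\mathring A$ in place of $A$.

Where $H\neq0$, we write $\nu=H/|H|$, $h=A^\nu$ and $\omega_k=\nabla_k\nu$. We let $\hat\nabla$ denote the induced connection on the normal vectors orthogonal to $\nu$. The traced Codazzi equation gives
\begin{equation}\label{codazzi}
(|H|g_{ik}-h_{ik})\,\omega_k=\hat\nabla_k\hat A_{ik}.
\end{equation}
We will use \cite[Proposition 2.5]{Naf22}: a connected submanifold with $H\neq0$, $|H|g-h>0$ and $\hat A\equiv0$ lies in an affine $(n+1)$-plane.

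Some of our functions are only Lipschitz. We write $\Box\phi\geq\psi$ at a point if this holds there for a smooth function $\tilde\phi\geq\phi$ that agrees with $\phi$ at the point. The reverse inequality is defined using $\tilde\phi\leq\phi$. The maximum principle applies in this sense. To construct $\tilde\phi$, we extend orthonormal frames by parallel transport in time and along radial geodesics. Their derivatives $\nabla$, $\nabla_t$ and $\Delta$ then vanish at the point.

Set $\gamma:=\frac{2(n-1)}{n+2}$. Let $B$ be a real or complex symmetric $3$-tensor, and let $\xi_k=n^{-1/2}B_{iik}$. Then
\begin{equation}\label{decomp}
B_{ijk}=B^0_{ijk}+\frac{\sqrt n}{n+2}(g_{ij}\xi_k+g_{jk}\xi_i+g_{ki}\xi_j),\qquad |B|^2-|\xi|^2=|B^0|^2+\gamma|\xi|^2,
\end{equation}
with $B^0$ traceless. Taking $B=\langle\nabla A,e\rangle$ gives, for each normal vector $e$,
\begin{equation}\label{kato}
|\langle\nabla\mathring A,e\rangle|^2\geq\gamma|\langle\nabla w,e\rangle|^2.
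\end{equation}

The next lemma is a form of an inequality of Lu \cite{Lu11}.

\begin{lemma}[Commutator inequality]\label{lu}
Let $X$ be a symmetric matrix of norm one, and let $X_1,\dots,X_l$ be orthonormal symmetric matrices. Then $\sum_j(|[X,X_j]|^2-1)_+\leq1$. In particular, $|[X,Y]|^2\leq2(|X|^2|Y|^2-\langle X,Y\rangle^2)$ for all symmetric $X,Y$.
\end{lemma}

\begin{proof}
Let $\kappa_a$ be the eigenvalues of $X$. The nonzero eigenvalues of the quadratic form $Y\mapsto|[X,Y]|^2$ are among the numbers $(\kappa_a-\kappa_b)^2$, $a<b$. So it suffices to show $\sum_{a<b}((\kappa_a-\kappa_b)^2-1)_+\leq1$. A pair contributes only if $\kappa_a\kappa_b<0$ and $\kappa_a^2+\kappa_b^2>\frac12$. Two such pairs must meet, and three cannot form a triangle, so they all share an index $a$. If there are $p$ of them, sum the inequalities $(\kappa_a-\kappa_b)^2\leq(1+\frac1p)\kappa_a^2+(1+p)\kappa_b^2$ to get a total of at most $p+1$.
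\end{proof}

\section{Evolution of the Pinching Function}

At each point, take a singular value decomposition $\mathring A=\sum_is_i\,X_i\otimes e_i$. Here $s_1\geq s_2\geq\dots\geq0$, the $X_i$ are orthonormal traceless symmetric matrices, and the $e_i$ are orthonormal normal vectors. Define
\[
f:=\theta|w|^2-S-2\mu s_1s_2,\qquad(\mu,\theta):=\begin{cases}\big(\frac{n-2}{n+2},\frac{2n-1}{2n+4}\big)&\text{if }n\geq3,\\[2pt] \big(\frac18,\frac{27}{64}\big)&\text{if }n=2.\end{cases}
\]
In both cases $\theta=(1+\mu)(\frac12-\frac1{4n})$. Since $2s_1s_2\leq S$, we have
\begin{equation}\label{contains}
f\geq(1+\mu)(c_n|H|^2-|A|^2).
\end{equation}
The proof of Theorem \ref{main} uses only that $f>0$ on $M_0$.

\begin{lemma}[Choice of constants]\label{constants}
For all $t>0$,
\begin{equation}\label{const}
\frac{(1+\mu t)(1+2\mu t+t^2)}{t^2}\geq\frac{2\theta(1-\mu^2)}{1-\theta},\qquad\text{and}\qquad\gamma-\theta\geq\frac\mu{1-\mu}\,\frac{4n}{(n+2)^2}.
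\end{equation}
In particular, $\theta<\min\{1,\gamma\}$.
\end{lemma}

\begin{proof}
The first expression equals $1+2\mu^2+\mu(t+\frac3t)+\frac1{t^2}$. For $n=2$, it is at least $\frac{33}{32}+\frac{\sqrt3}4>\frac{54}{37}=\frac{2\theta}{1-\theta}$. For $n\geq3$ we have $\theta=\frac{3+5\mu}8$, and the first inequality becomes
\[
\mu\Big(t+\frac3t-\frac{16}5\Big)+\frac1{t^2}\geq\frac15.
\]
The bracket is positive and $\mu\geq\frac15$, so it suffices to show $t+\frac3t+\frac5{t^2}\geq\frac{21}5$. This follows from $\frac5{t^2}\geq\frac4t-\frac45$ and $t+\frac7t>5$. The second inequality amounts to $35\geq32$ when $n=2$, and to $(2n-3)(n+2)\geq2n(n-2)$ when $n\geq3$.
\end{proof}

Fix a point, and extend $X_1,X_2,e_1,e_2$ as in Section 2. The determinant of the $2\times2$ matrix $\langle\mathring A^{e_\alpha},X_i\rangle$ is at most $s_1s_2$, with equality at the point. Using it in place of $s_1s_2$ gives a smooth function $\tilde f\geq f$. At the point, write
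\[
\lambda_i=s_i^2,\qquad P=s_1s_2,\qquad w_i=\langle w,e_i\rangle,\qquad a_{ij}=|[X_i,X_j]|^2,
\]
and let $B_{\alpha i}$ be the tangent vector with components $\langle\nabla_kA,X_i\otimes e_\alpha\rangle$. By \eqref{evol},
\[
\langle\Box\mathring A,X_i\otimes e_i\rangle=s_i\Big(\lambda_i+w_i^2+\sum_ja_{ij}\lambda_j\Big).
\]
Consequently $\frac12\Box\tilde f=\mathcal R+\mathcal G$, where
\begin{align*}
\mathcal R&=\theta|w|^4-(1-\theta)\langle Gw,w\rangle-\sum_i\lambda_i^2-\sum_{i,j}a_{ij}\lambda_i\lambda_j\\
&\qquad-\mu P\Big(\lambda_1+\lambda_2+w_1^2+w_2^2+\sum_j(a_{1j}+a_{2j})\lambda_j\Big),\\
\mathcal G&=|\nabla\mathring A|^2-\theta|\nabla w|^2+2\mu\big(\langle B_{11},B_{22}\rangle-\langle B_{12},B_{21}\rangle\big).
\end{align*}

\subsection{Reaction Term Estimates}

\begin{lemma}[Reaction terms]\label{reaction}
If $f\geq0$ and $H\neq0$, then $\mathcal R\geq|A|^2f$.
\end{lemma}

\begin{proof}
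Normalize $|w|=1$, and let $L=\sum_{j\geq3}\lambda_j$. By Lemma \ref{lu}, the symmetric matrix $b_{ij}=(a_{ij}-1)_+$ has row sums at most one. Hence
\[
\sum_ja_{1j}\lambda_j\leq2\lambda_2+L,\qquad\sum_ja_{2j}\lambda_j\leq2\lambda_1+L.
\]
Put $u_1=2\lambda_1\lambda_2-\lambda_2^2$ and $u_j=\lambda_j^2$ for $j\geq2$. Then $2\lambda_i\lambda_j\leq u_i+u_j$ for $i\neq j$; when $i=1$, this is $(\lambda_2-\lambda_j)(2\lambda_1-\lambda_2-\lambda_j)\geq0$. Therefore
\[
\sum_i\lambda_i^2+\sum_{i,j}a_{ij}\lambda_i\lambda_j\leq S^2+\sum_{i\neq j}b_{ij}\lambda_i\lambda_j\leq S^2+\sum_iu_i\leq S^2+2P^2+\lambda_3L.
\]
Together with $\langle Gw,w\rangle\leq\lambda_1$, these bounds give
\[
\mathcal R\geq\theta-(1-\theta)\lambda_1-S^2-2P^2-\lambda_3L-\mu P(1+3S-L).
\]
Subtract $|A|^2f=(1+S)(\theta-S-2\mu P)$, and then use $1-S\geq1-\theta+2\mu P$:
\begin{align*}
\mathcal R-|A|^2f&\geq(1-\theta)(\lambda_2+L)-2P^2-\lambda_3L+\mu P(1-S+L)\\
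&\geq\big[(1-\theta)(\lambda_2+\mu P)-2(1-\mu^2)P^2\big]+L\big[1-\theta+\mu P-\lambda_3\big].
\end{align*}
The second bracket is nonnegative because $\lambda_3\leq P$, $\lambda_3\leq\frac13$ and $1-\theta\geq\frac{1-\mu}2$. The first bracket vanishes if $s_2=0$. Otherwise put $t=s_1/s_2$. Then $P=t\lambda_2$, and $f\geq0$ gives $\lambda_2(1+2\mu t+t^2)\leq\theta$. So the first bracket is nonnegative by \eqref{const}.
\end{proof}

\subsection{Gradient Term Estimates}

\begin{lemma}[Gradient terms]\label{gradient}
We have $\mathcal G\geq0$.
\end{lemma}

\begin{proof}
By \eqref{kato}, the normal directions orthogonal to $e_1$ and $e_2$ contribute nonnegatively. For the other two, set
\[
B=\langle\nabla A,e_1\rangle+i\langle\nabla A,e_2\rangle,\qquad X=\tfrac1{\sqrt2}(X_1+iX_2),\qquad(BX)_k=B_{ijk}X_{ij}.
\]
Then
\[
-2\big(\langle B_{11},B_{22}\rangle-\langle B_{12},B_{21}\rangle\big)\leq\tfrac12|B_{11}-B_{22}|^2+\tfrac12|B_{12}+B_{21}|^2=|BX|^2.
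\]
Since $X$ is traceless and has norm one, \eqref{decomp} gives $|BX|\leq|B^0|+\frac{2\sqrt n}{n+2}|\xi|$. By Young's inequality and \eqref{const},
\[
\mu|BX|^2\leq|B^0|^2+\frac\mu{1-\mu}\frac{4n}{(n+2)^2}|\xi|^2\leq|B^0|^2+(\gamma-\theta)|\xi|^2.
\]
The right-hand side is the contribution of $e_1$ and $e_2$ to $|\nabla\mathring A|^2-\theta|\nabla w|^2$.
\end{proof}

From now on, the initial data lie in a fixed $C^\infty$-compact family satisfying the hypothesis of Theorem \ref{main}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on this family.

\begin{proposition}[Preserved cone]\label{cone}
On $M\times[0,T)$,
\[
\Box f\geq2|A|^2f,\qquad f\geq c|w|^2,\qquad|H|\geq c,\qquad S\leq(\theta-c)|w|^2.
\]
\end{proposition}

\begin{proof}
By \eqref{contains}, $f>0$ initially. Lemmas \ref{reaction} and \ref{gradient} give the first inequality as long as $f>0$, so $\min f$ is nondecreasing. Since $\Box|w|^2\leq2|A|^2|w|^2$, the maximum principle also preserves $f-c|w|^2\geq0$.
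\end{proof}

\begin{remark}\label{barrier}
Consider the reaction ODE of \eqref{evol} with $w=re_1$ and $\mathring A=aX_1\otimes e_1+bX_2\otimes e_2$, where $X_1,X_2$ span the traceless symmetric matrices on a $2$-plane. It reads
\[
r'=r(r^2+a^2),\qquad a'=a(r^2+a^2+2b^2),\qquad b'=b(b^2+2a^2),
\]
and it conserves $I=(r^2+a^2-b^2)/(ar)$. Start with $a=b>r/2$, which allows any value of $|A|^2/|H|^2$ above $\frac3{2n}$. Then $0<I<2$, so $b^2$ stays comparable to $r^2+a^2$. Since $(\log\frac ar)'=2b^2$, the ratio $a/r$ tends to infinity. Hence no set that is preserved by the ODE, and on which $|A|/|H|$ is bounded, contains a scalar cone with $c>\frac3{2n}$.
\end{remark}

\section{A First Planarity Estimate}

Let $m$ be the largest eigenvalue of $G-\gamma\,w\otimes w$. Then
\begin{equation}\label{equiv}
\frac{|\hat A|^2}{N-n}\leq m\leq\frac\gamma{\gamma-\theta}|\hat A|^2.
\end{equation}
For the lower bound, test with vectors orthogonal to $\nu$. For the upper bound, note that a unit vector $e$ with $y=|\langle w,e\rangle|$ satisfies $|\mathring A^e|\leq|\hat A|+\sqrt\theta\,y$, and maximize $(|\hat A|+\sqrt\theta\,y)^2-\gamma y^2$ over $y$. The advantage of $m$ over $|\hat A|^2$ is that its gradient terms have a sign.

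\begin{lemma}[Evolution of $m$]\label{evolm}
We have $\Box m\leq4Sm$.
\end{lemma}

\begin{proof}
Let $e$ be a unit eigenvector for $m$ at a point, and let $y=\langle w,e\rangle$. Extend $e$ as in Section 2, and put $\tilde m=|\mathring A^e|^2-\gamma\langle w,e\rangle^2\leq m$. By \eqref{evol} and \eqref{kato},
\[
\tfrac12\Box\tilde m\leq m\langle Ke,e\rangle+\sum_\alpha|[A^e,A^\alpha]|^2.
\]
Since $Ge=me+\gamma yw$, we have $\langle Ke,e\rangle=m+(1+\gamma)y^2$. By Lemma \ref{lu},
\[
\sum_\alpha|[A^e,A^\alpha]|^2\leq2\big(S\langle Ge,e\rangle-|Ge|^2\big)=2m(S-m-2\gamma y^2)+2\gamma y^2(S-\gamma|w|^2).
\]
The last term is nonpositive. Hence $\frac12\Box\tilde m\leq m\big(2S-m+(1-3\gamma)y^2\big)\leq2Sm$, because $\gamma\geq\frac12$.
\end{proof}

Now set
\[
\beta:=\frac{2\theta}{1+\theta}\in(0,1),\qquad q:=\frac1{1-\beta},\qquad v:=\Big(\frac m{f^\beta}\Big)^{1/2}.
\]
By \eqref{equiv} and Proposition \ref{cone}, $v$ is comparable to $|\hat A||H|^{-\beta}$. As in \cite{LNZ25}, a suitable power of this quotient is a subsolution.

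\begin{proposition}[First planarity estimate]\label{first}
Where $v>0$, we have $\Box v^{2q}\leq0$. Hence $v\leq C\max_{M_0}|\hat A|$.
\end{proposition}

\begin{proof}
The function $v^{2q}=m^qf^{1-q}$ is convex in $(m,f)$, increasing in $m$ and decreasing in $f$. Therefore
\[
\Box v^{2q}\leq v^{2q}\big(4qS-2(q-1)|A|^2\big)=2qv^{2q}(2S-\beta|A|^2)\leq0.\qedhere
\]
\end{proof}

We also need derivative estimates of the type proved in \cite{HS09} and \cite{Ngu18}.

\begin{proposition}[Derivative estimates]\label{deriv}
For each $j$ we have $|\nabla^jA|\leq C_j|H|^{j+1}$, where $C_j$ depends only on $n$, $N$, $j$ and the initial bounds for $|\nabla^iA|/|H|^{i+1}$, $i\leq j$. Consequently,
\begin{equation}\label{lip}
\big|\nabla|H|^{-1}\big|+\big|\partial_t|H|^{-2}\big|+\big|\Box|H|^{-2}\big|\leq C.
\end{equation}
\end{proposition}

\begin{proof}
Write $u_j=|\nabla^jA|$, and recall that $\Box u_j^2\leq-2u_{j+1}^2+C\sum_{a+b+c=j}u_au_bu_cu_j$. Suppose $j\geq1$ and the estimates of order below $j$ are known. By Kato's inequality, $\Box u_j\leq C|H|^2u_j+C|H|^{j+3}$ where $u_j>0$.

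Put $\phi_1=\frac{\theta+\gamma}2|w|^2-S$. For $j\geq2$, put $\phi_j=\Lambda|H|^{j+1}-|H|^{1-j}u_{j-1}^2$ with $\Lambda$ large. Then $\phi_j$ is comparable to $|H|^{j+1}$, and
\[
\Box\phi_j\geq c|H|^{1-j}u_j^2-C|H|^{j+3}.
\]
This follows from \eqref{kato} when $j=1$, and from the induction hypothesis and Young's inequality when $j\geq2$. Suppose $u_j/\phi_j$ attains a new maximum, larger than one, at a positive time. There $\Box\phi_j/\phi_j\leq\Box u_j/u_j\leq C|H|^2$, and so $u_j\leq C|H|^{j+1}$.
\end{proof}

\section{Proof of Theorem 1.1}

Fix a base point $(p_0,t_0)$, and let $x_0=F(p_0,t_0)$ and $r_0=|H|(p_0,t_0)^{-1}$. The function
\[
D:=|F-x_0|^2+|H|^{-2}
\]
is small only at points that are both near $x_0$ and strongly curved. By \eqref{lip}, there is a constant $C_0$ with $|\Box D|\leq C_0$ and $|\nabla D|^2\leq C_0D$. Let $\kappa=\min\{\frac1{64},\frac1{4qC_0}\}$. For $r_0\leq r\leq\sqrt{t_0}$, define $t(r)=t_0+r_0^2-r^2$ and
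\[
E(r):=\max_{M_{t(r)}}v\,e^{-\kappa D/r^2},\qquad\Theta(r):=\int_{M_{t(r)}}(4\pi r^2)^{-n/2}e^{-|x-x_0|^2/4r^2}.
\]
By Huisken's monotonicity formula \cite{Hui90}, $\Theta$ is nondecreasing and $\Theta\leq C$. We will show that $E(r)$ decays almost like $r^\beta$.

\begin{lemma}[Propagation]\label{propagate}
On $M\times[t(r),t_0]$ we have $v\leq2E(r)e^{2\kappa D/r^2}$. In particular, $E(\eta r)\leq2E(r)$ if $r_0/r\leq\eta\leq\frac12$.
\end{lemma}

\begin{proof}
Let $\tau=t_0+r_0^2+r^2-t\in[r^2,2r^2]$, $\kappa'=4q\kappa$ and $\Gamma=2r^2\tau^{-1}e^{\kappa'D/\tau}$. Then
\[
\frac{\Box\Gamma}\Gamma\geq(1-\kappa'C_0)\Big(\frac1\tau+\frac{\kappa'D}{\tau^2}\Big)\geq0.
\]
The inequality $v^{2q}\leq E(r)^{2q}\Gamma$ holds at time $t(r)$. By Proposition \ref{first}, it is preserved.
\end{proof}

\subsection{Cylindrical Scales}

Call $r$ a \textit{$\delta$-good scale} for the base point if
\[
r_0\leq\delta r,\qquad r\leq\delta,\qquad2r\leq\sqrt{t_0},\qquad\Theta(2r)-\Theta(\delta r)\leq\delta.
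\]
Since $\Theta$ is bounded and monotone, such scales exist once $r_0$ is small enough in terms of $\delta$. To \textit{rescale by $r$} means to move $(x_0,t_0+r_0^2)$ to the space-time origin and dilate parabolically by $1/r$.

\begin{lemma}[Good scales are cylindrical]\label{cyl}
Consider a sequence of flows and base points, rescaled by $\delta_j$-good scales with $\delta_j\to0$. Let $t_*\in[-1,0)$, and let $p_j$ be points at which the rescaled quantities $D(p_j,t_*)$ are bounded. Then a subsequence of the rescaled flows, pointed at $p_j$, converges smoothly for $t\in[-1,0)$ to a shrinking cylinder $S^k(\sqrt{-2kt})\times\R^{n-k}$ centered at the origin. Moreover $\frac{n-k}k<\theta$, so $k\geq2$.
\end{lemma}

\begin{proof}
We work with the rescaled flows, which satisfy
\begin{equation}\label{defect}
\int_{-4}^{-\delta_j^2}\int_{M_t}\Big|H-\frac{x^\perp}{2t}\Big|^2(-4\pi t)^{-n/2}e^{|x|^2/4t}\,dt\leq\delta_j.
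\end{equation}
Choose $C$ so that $f<4n$ implies $|H|\leq C$. Given $L$ and $\eps$, let $\Lambda=C+4(L+2)/\eps$. We claim that for large $j$,
\begin{equation}\label{linear}
|H|\leq\Lambda\qquad\text{wherever }|F|\leq L\text{ and }-1\leq t\leq-\eps.
\end{equation}
Suppose this fails at $(p,s)$. Let $\Omega$ be the component of $\{|F-F(p,s)|\leq1,\ s-1\leq t\leq s\}$ containing $(p,s)$, and let
\[
\psi=\frac1f+(t-s)-\frac{|F-F(p,s)|^2}{4n}.
\]
Proposition \ref{cone} gives $\Box(1/f)\leq-2$, so $\Box\psi<0$. The maximum of $\psi$ on $\Omega$ is therefore positive and attained where $t=s-1$ or $|F-F(p,s)|=1$. There $f<4n$, so $|H|\leq C$. As $\Omega$ is connected, it contains a point with $|H|=\Lambda$. By Proposition \ref{deriv}, this point has a backward parabolic neighborhood, of size independent of $j$, on which $\Lambda/2\leq|H|\leq2\Lambda$ and $|F|\leq L+2$. On this neighborhood $|H-\frac{x^\perp}{2t}|\geq\Lambda/4$. This contradicts \eqref{defect} for large $j$ and proves \eqref{linear}.

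The bound \eqref{linear} is linear in $L$, so no trajectory escapes to infinity in finite time. By Proposition \ref{deriv}, a subsequence converges smoothly to a complete connected flow on $[-1,0)$. The limit has the following properties. It has polynomial volume growth, by the monotonicity formula. It satisfies $H=x^\perp/2t$, by \eqref{defect}. It has $H\neq0$, by \eqref{lip} and the bound on $D$. Finally, it has $\hat A=0$, by Proposition \ref{first} and since the scales tend to zero. Proposition \ref{cone} gives $|H|g-h>0$, so the limit is a self-shrinking hypersurface.

We conclude with the argument of \cite{Hui93}. At $t=-1$, both $h$ and $|H|$ solve $\Delta u-\frac12\nabla_{x^\top}u=(\frac12-|h|^2)u$. Hence
\[
\operatorname{div}\Big(|H|^2e^{-|x|^2/4}\,\nabla\frac h{|H|}\Big)=0.
\]
As $|H|\leq|x|/2$, Proposition \ref{deriv} allows us to pair this with $h/|H|$ and integrate by parts. We get $\nabla(h/|H|)=0$. The Codazzi equation then gives $(|H|g-h)\nabla|H|=0$, so $\nabla h=0$ and the limit covers a cylinder. On this cylinder $S/|w|^2=\frac{n-k}k$, which is less than $\theta$ by Proposition \ref{cone}. Thus $k\geq2$, and the covering is trivial.
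\end{proof}

\subsection{The Linearized Equation}

Let $\hat\Box$ be the heat operator of $\hat\nabla$, and let $\pi$ be the projection onto the normal vectors orthogonal to $\nu$. From $A=h\nu+\hat A$ we obtain
\[
\pi\Box A=\hat\Box\hat A+\langle\hat A,\omega_k\rangle\omega_k+h\,\pi\Box\nu-2\nabla_kh\,\omega_k.
\]
Taking the trace and using \eqref{evol} gives $\pi\Box\nu=h_{ij}\hat A_{ij}+2\nabla_k\log|H|\,\omega_k$. Substituting this back, and using \eqref{evol} again, we find
\begin{equation}\label{evolhat}
\hat\Box\hat A=[h,[h,\hat A]]+2|H|\,\nabla_k\Big(\frac h{|H|}\Big)\omega_k-\langle\hat A,\omega_k\rangle\omega_k+\hat A*\hat A*\hat A.
\end{equation}
By \eqref{codazzi}, the factor $\omega_k$ in the second term is a linear function of $\hat\nabla\hat A$. We may thus regard \eqref{evolhat} as a linear parabolic system for $\hat A$. The coefficients of its last three terms vanish on a cylinder.

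\begin{lemma}[Linear estimate]\label{linearest}
Let $k\geq2$. Let $U$ be a smooth vector-valued symmetric $2$-tensor on $S^k(\sqrt{-2kt})\times\R^{n-k}$, $-1<t<0$, with
\[
\Box U=[h,[h,U]],\qquad|U|^2\leq(-t)^{-1}e^{|y|^2/16},
\]
where $y\in\R^{n-k}$. Then $|U|\leq C(n)$ for $|y|\leq1$ and $-\frac12\leq t<0$.
\end{lemma}

\begin{proof}
Let $\varrho=\sqrt{-2kt}$, and let $\xi_i$ be the restriction of $U(\partial_{y_i},\cdot)$ to the sphere factor. Then
\[
\Box|U|^2=-2|\nabla U|^2+4\varrho^{-2}\sum_i|\xi_i|^2.
\]
For $k\geq2$, the Hodge Laplacian on $1$-forms on the unit sphere $S^k$ has lowest eigenvalue $k$. By the Bochner formula, the rough Laplacian has lowest eigenvalue $1$. Hence $\int|\nabla U|^2\geq2\varrho^{-2}\sum_i\int|\xi_i|^2$ on each sphere.

It follows that the average $\phi(y,t)$ of $|U|^2$ over the sphere is a subsolution of the heat equation on $\R^{n-k}$. Comparison with the solution with initial value $e^{|y|^2/16}$ gives $\phi\leq C$ for $|y|\leq2$ and all $t<0$. Finally, $\Box|U|^2\leq2\varrho^{-2}|U|^2$. The parabolic mean value inequality on $S^k\times B_{\sqrt{-t}}(y)\times[2t,t]$ now gives the claim, with a constant that is independent of $t$ by scaling.
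\end{proof}

\begin{lemma}[Decay at good scales]\label{decay}
There is a constant $C_1$ with the following property. For each $\eta\in(0,\frac12]$ there is $\delta\in(0,\eta]$ such that $E(\eta r)\leq C_1\eta^\beta E(r)$ at every $\delta$-good scale $r$.
\end{lemma}

\begin{proof}
Take $C_1\geq4/\kappa$, and suppose the claim fails for some $\eta$. We obtain a sequence of counterexamples with $\delta_j\to0$, which we rescale so that $r=1$. Write $E_j=E(1)$, which is positive by Lemma \ref{propagate}. Let $p_j$ attain the maximum defining $E(\eta)$. If $D(p_j,-\eta^2)\geq1$, then Lemma \ref{propagate} gives
\[
E(\eta)\leq2e^{-\kappa/2\eta^2}E_j\leq C_1\eta^\beta E_j,
\]
contrary to assumption. So $D(p_j,-\eta^2)\leq1$, and by Lemma \ref{cyl} the flows subconverge to a cylinder.

By Lemma \ref{propagate}, the tensors $U_j=\hat A/E_j$ satisfy $|U_j|\leq C|H|^\beta e^{2\kappa D}$, with $C$ independent of $\eta$. They solve the linear system \eqref{evolhat}, whose coefficients converge smoothly. By interior estimates, they subconverge smoothly for $-1<t<0$ to a solution $U$ of $\Box U=[h,[h,U]]$. Since $\kappa\leq\frac1{64}$, the limit satisfies $|U|^2\leq C(-t)^{-1}e^{|y|^2/16}$.

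At the limit of $(p_j,-\eta^2)$ we have $|y|\leq1$ and $|H|\geq1/\eta$. Lemma \ref{linearest} therefore gives $E(\eta)\leq v(p_j,-\eta^2)\leq C\eta^\beta E_j$ for large $j$, again with $C$ independent of $\eta$. This is a contradiction if $C_1$ was chosen larger than this $C$.
\end{proof}

\subsection{Concluding Argument}

\begin{proof}[Proof of Theorem \ref{main}]
The bound $|A|^2<\frac2n|H|^2$ follows from Proposition \ref{cone}. Fix $\eps\in(0,\beta)$. Choose $\eta\leq\frac12$ with $C_1\leq\eta^{-\eps}$, and take $\delta$ from Lemma \ref{decay}. Constants may now depend on $\eps$. Choose $r_*\leq\delta$ so small that the flows have uniformly bounded curvature on $[0,4r_*^2]$. We will show
\begin{equation}\label{goal}
|\hat A|\leq C\Big(\max_{M_0}|\hat A|\Big)|H|^\eps
\end{equation}
at an arbitrary point $(p_0,t_0)$. Since $|H|\geq c$, this proves the theorem.

If $t_0\leq4r_*^2$ or $r_0\geq\delta r_*$, then $|H|(p_0,t_0)\leq C$, and \eqref{goal} follows from Proposition \ref{first}. Otherwise, let $J$ be the first integer with $\delta\eta^Jr_*<r_0$. Then $r_0\leq\eta^Jr_*<r_0/\delta$. The intervals $[\delta\eta^ir_*,2\eta^ir_*]$ have bounded overlap, and $\Theta$ is bounded and monotone. So all but at most $C$ of the scales $\eta^ir_*$, $0\leq i<J$, are $\delta$-good. Apply Lemma \ref{decay} at the good scales and Lemma \ref{propagate} at the others. This gives
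\[
v(p_0,t_0)\leq2e^{2\kappa}E(\eta^Jr_*)\leq C\eta^{(\beta-\eps)J}E(r_*)\leq Cr_0^{\beta-\eps}\max_{M_0}|\hat A|.
\]
As $|\hat A|\leq Cv|H|^\beta$, we obtain \eqref{goal}.
\end{proof}

By \eqref{lip}, a connected smooth blow-up limit is either flat or has $H\neq0$ everywhere. In the second case it has $\hat A\equiv0$, and hence codimension one.

\begin{proof}[Proof of Corollary \ref{spheres}]
We may assume $N>n+1$. Take base points with $r_0\to0$, and $\delta_j$-good scales $r$ with $\delta_j\to0$. Since $\Box D\geq-C_0$, the minimum of $D$ at time $t(r)$ is at most $r_0^2+C_0r^2$. So Lemma \ref{cyl} applies. For $n=2,3$ we have $\theta\leq\frac1{n-1}$, which forces $k=n$. Thus at some time $M_t$ is so close to a round sphere that $|A|^2<\frac4{3n}|H|^2$. For $n\leq4$, such submanifolds contract to round points by \cite[Theorem 1]{AB10}.
\end{proof}

\section{Proof of Theorem 1.2}

We twist a rotationally symmetric neck pinch out of its plane. We will bound from below the product of the squared rate of twisting and a scale-invariant measure of the neck's concavity. The second factor must tend to zero along a sequence of times, so the first is unbounded. We may assume $c\leq c_n$, and we write $k=n-1$.

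\subsection{The Initial Data}

Let $\psi$ be a smooth even function with $\psi(u)=\delta u^2$ for $|u|\leq2$, with $\psi''$ nonincreasing on $[0,\infty)$, and with $\psi''=-2$ for $|u|\geq3$. For $R\geq1$, the set
\[
\Sigma=\{(x,y)\in\R\times\R^n:\ |y|^2=1+R^2\psi(x/R)\}
\]
is a smooth sphere. If $\rho(x)$ is its radius, the ratio of its profile curvature to the other principal curvatures is
\[
\varkappa=1-\frac{1+\frac12\psi''(x/R)}{1+\rho_x^2}\in[-\delta,1].
\]
So $|A|^2/|H|^2=(k+\varkappa^2)/(k+\varkappa)^2<c$ if $\delta$ is small. Fix such a $\delta$. The middle part of $\Sigma$ is a fixed hyperboloid, and $R^{-1}\Sigma$ converges smoothly away from the origin as $R\to\infty$. Hence the ratios $|\nabla^jA|/|H|^{j+1}$ are bounded independently of $R$, and $|H|\leq C/R$ where $|x|\geq R/4$.

Define $F_0:\Sigma\to\R\times\mathbb C^n$ by $F_0(x,y)=(x,e^{i\eps x}y)$. For $0<\eps\leq\eps_0(R)$, it has the same curvature properties as $\Sigma$. By symmetry, the flow has the form
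\[
F=(x,\rho e^{i\alpha}\vartheta),\qquad\vartheta\in S^{n-1}.
\]
Here $x,\rho,\alpha$ are functions of $t$ and of the arclength $s$ measured from the neck. The functions $x$ and $\alpha$ are odd in $s$, and $\rho$ is even. On such functions $\Delta=\partial_s^2+k\frac{\rho_s}\rho\partial_s$, and $\Box F=0$ becomes
\begin{equation}\label{system}
\Box x=0,\qquad\Box\rho=-\frac k\rho-\rho\alpha_s^2,\qquad\Box\alpha=2\frac{\rho_s}\rho\alpha_s.
\end{equation}
Differentiating shows that $x_s$ and $\alpha_s$ solve linear parabolic equations whose zeroth order coefficients are bounded above on compact time intervals. Both functions vanish at the poles. By the maximum principle, $x_s>0$ and $\alpha_s>0$ away from the poles.

Let $e_\rho=(0,e^{i\alpha}\vartheta)$. For $e_a=(0,e^{i\alpha}\vartheta_a)$ with $\vartheta_a\perp\vartheta$ orthonormal, we have
\[
A(e_a,e_b)=-\rho^{-1}\delta_{ab}\,e_\rho^\perp,\qquad A(\partial_s,e_a)=\alpha_s\,ie_a.
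\]
The second vector is orthogonal to $H$. Also $|A(\partial_s,\partial_s)|^2\leq\frac2n|H|^2$ by Theorem \ref{main}. Therefore
\begin{equation}\label{basic}
\alpha_s\leq|\hat A|,\qquad|H|\leq C\rho^{-1}|e_\rho^\perp|,\qquad|e_\rho^\perp|^2=x_s^2+\rho^2\alpha_s^2\leq1.
\end{equation}
Let $\rho_*(t)$ be the radius at the neck $s=0$. There $H=-|H|e_\rho$ by symmetry, and $|H|^2\geq\frac n2|A|^2\geq\rho_*^{-2}$. Hence
\begin{equation}\label{neck}
-C\leq\frac d{dt}\rho_*^2\leq-2,\qquad T\leq\tfrac12,\qquad\rho_*^2\geq2(T-t).
\end{equation}

The constants in Proposition \ref{deriv} are independent of $R$ and $\eps$. By \eqref{lip} and \eqref{neck}, if $R$ is large, the points that start in $|x|\geq R/4$ satisfy $|\nabla^jA|\leq C_jR^{-j-1}$ up to time $T$. Their positions change by $O(R^{-1})$ and their tangent planes by $O(R^{-2})$. We fix $R$ so large that on $R/2\leq x\leq3R/2$ the flow remains a uniformly smooth graph over the $x$-axis, with $\rho\geq1$ and $\rho_x\geq\sqrt\delta/2$.

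From now on, constants may depend on $R$ but not on $\eps$. Theorem \ref{main} with $\sigma=\frac53$ and \eqref{basic} give
\begin{equation}\label{twist}
\alpha_s\leq C\eps\rho^{-1/6},\qquad\rho\alpha_s\leq C\eps.
\end{equation}

\subsection{Estimates on the Neck}

We use $x\in[0,R]$ as a coordinate, so that $\Box=\partial_t-a\partial_x^2$ with
\[
a=x_s^2=(1+\rho_x^2+\rho^2\alpha_x^2)^{-1}.
\]

\begin{lemma}[Bounds for the angle]\label{angle}
Let $\eps$ be small, and suppose $\rho_x\geq0$ on $[0,R]\times[0,t_1]$. Then on this set
\[
s\leq Cx,\qquad c'\eps x\leq\alpha\leq C\eps x\rho_*^{-1/6},
\]
where $c'>0$ and $C$ are independent of $\eps$ and $t_1$.
\end{lemma}

\begin{proof}
Near $x=R$, the function $\alpha$ is a nonnegative solution of a uniformly parabolic linear equation with initial value $\eps x$. So $\alpha(R,t)\geq c'\eps R$ for some $c'\in(0,1]$. As $\rho_x\geq0$, the function $x$ is a subsolution of the equation for $\alpha$ in \eqref{system}. This gives the lower bound.

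By \eqref{lip}, $|H|^{-1}\leq\rho_*+Cs\leq\rho+Cs$. With \eqref{basic} and \eqref{twist}, this gives $\rho\leq C(x_s+\eps)(\rho+s)$. Hence there is $\eta\in(0,\frac12)$ such that, for small $\eps$, we have $\rho\leq s/4$ at every point where $x_s\leq\eta$. Integrating $1\leq x_s+\rho_s+\rho\alpha_s$ gives $s\leq x+\rho+C\eps s$, so $s\leq2x$ at these points. It follows that $x\geq\eta s$ everywhere. The upper bound for $\alpha$ now follows from \eqref{twist}.
\end{proof}

Define
\[
Q:=\frac{\alpha^2\rho\rho_x}{\eps^2x^3}.
\]
This is a smooth even function of $x$, and $Q=\delta$ on $[0,R]$ at $t=0$.

\begin{lemma}[Lower bound for $Q$]\label{Q}
For small $\eps$, the function $Q$ has a positive lower bound on $[0,R]\times[0,T)$.
\end{lemma}

\begin{proof}
At $x=R$, we have $Q\geq c''>0$ independently of $\eps$. Fix $0<Q_0<\min\{\delta,c'',(c')^2/25\}$. We work up to the first time at which $\min Q=Q_0/2$, so that Lemma \ref{angle} applies.

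Differentiating the equation for $\rho$ in \eqref{system} gives
\begin{gather*}
\Box\rho_x=\frac{k\rho_x}{\rho^2}-2a^2\rho_x\rho_{xx}^2-\alpha_x\mathcal E,\\
\mathcal E:=2a^2\rho(\rho_x\alpha_x+\rho\alpha_{xx})\rho_{xx}+(a\rho)_x\alpha_x+2a\rho\alpha_{xx}.
\end{gather*}
Put $b=\rho_x/\rho$, $Y=\rho_{xx}/\rho_x$, $Z=b+\alpha_x/\alpha$ and $\zeta=2a\rho_x^2$. Using $\Box\log u=\Box u/u+a(u_x/u)^2$, we find for $x>0$ that
\begin{equation}\label{logQ}
\Box\log Q=a\mathcal J-\alpha_s^2-\frac{\alpha_x\mathcal E}{\rho_x},\qquad\mathcal J:=(1-\zeta)Y^2+2Z^2-b^2-\frac3{x^2}.
\end{equation}
Moreover, $Y+2Z=\frac3x+b+(\log Q)_x$. Where $\zeta<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{J}
\mathcal J\geq\frac{1-\zeta}3\Big(\frac3x+b+(\log Q)_x\Big)^2-b^2-\frac3{x^2}.
\end{equation}

Suppose $\min Q\leq Q_0$ at some time, and let $x<R$ be a minimum point. Quotients at $x=0$ are understood as limits. By Lemma \ref{angle}, $\rho\rho_x/x\leq\frac1{25}$ at this point. Since $\alpha$ is increasing,
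\[
\rho^2\geq2\int_0^x\frac{\eps^2Q(x)u^3}{\alpha(x)^2}\,du=\tfrac12x\rho\rho_x.
\]
Thus $bx\leq2$ and $\rho_x^2\leq\frac2{25}$. If $x>0$, then $(\log Q)_x=0$, and \eqref{J} gives
\[
\mathcal J\geq\frac{2b}x-\frac23b^2-\frac{50}3\frac{\rho_x^2}{x^2}\geq\frac bx\Big(\frac23-\frac{50}3\frac{\rho\rho_x}x\Big)\geq0.
\]
If $x=0$, we pass to the limit in \eqref{J} and obtain
\[
\mathcal J\geq2(\log Q)_{xx}+\frac bx\Big(2-6\frac{\rho\rho_x}x\Big)\geq0.
\]

It remains to bound $\mathcal E$. By Proposition \ref{deriv} and \eqref{basic}, wherever $x_s\geq\frac12$ we have $|\partial_x^j\rho|\leq C\rho^{1-j}$ and $|\partial_x^j\alpha|\leq C\rho^{-j}$. At such points $|\mathcal E|\leq C\rho^{-1}$ and $|\mathcal E_x|\leq C\rho^{-2}$. The minimum point is one of them, by \eqref{twist} and the bound for $\rho_x$. We claim that $|\mathcal E|\leq Cx\rho^{-2}$ there.

If $x$ is at most a small multiple of $\rho_*$, then $x_s\geq\frac12$ and $\rho\leq2\rho_*$ on $[0,x]$, because $|A|\leq C/\rho_*$. The claim then follows because $\mathcal E$ is odd. For larger $x$, it follows from $\rho\leq\rho_*+s\leq Cx$.

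Finally, Lemma \ref{angle} and $Q\geq Q_0/2$ give $x/(\rho\rho_x)\leq C\rho_*^{-1/3}$. By \eqref{logQ}, \eqref{twist} and \eqref{neck}, at the minimum point
\[
\partial_t\log Q\geq-C\eps\rho_*^{-3/2}\geq-C\eps(T-t)^{-3/4}.
\]
The right-hand side is integrable in time. So for small $\eps$, the minimum of $Q$ cannot fall from $Q_0$ to $Q_0/2$.
\end{proof}

\subsection{Concluding Argument}

Fix $\eps$ as in Lemma \ref{Q}. At the neck, the lemma says that $\alpha_x^2\,\rho\rho_{xx}$ has a positive lower bound.

The curvature stays bounded on $|x|\geq R$, and it is at most $C/\rho_*$ on $|x|\leq R$. Hence $\rho_*\to0$ as $t\to T$. Take base points on the neck with $t_0\to T$, and $\delta_j$-good scales $r$ with $\delta_j\to0$. By \eqref{basic} and \eqref{neck}, we have $\rho_*\leq Cr$ and $D\leq Cr^2$ at the same point of the neck at time $t(r)$. By Lemma \ref{cyl}, the rescalings subconverge to a cylinder, on which $h\geq0$.

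At the neck, $h(\partial_s,\partial_s)=\rho\alpha_s^2-a\rho_{xx}$. Also $\rho\alpha_s\to0$ by \eqref{twist}, so $a\to1$. Therefore $\rho\rho_{xx}\to0$ along this sequence of times. It follows that $\alpha_s\to\infty$ along the sequence, and $|\hat A|\to\infty$ by \eqref{basic}. This proves Theorem \ref{sharp}. \qed

\end{document}
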